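# Uniform-in-time convergence of the Nash system and the ergodic convergence problem in mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Lasry–Lions monotone games on the torus, we prove that the gradient of the solution of the closed-loop $N$-player Nash system is within $C/N$ of that given by the master equation, with $C$ independent of the horizon. As the horizon grows, the Nash system selects a locally unique solution of the ergodic Nash system. This solution converges to a classical solution of the ergodic master equation. We also prove that every sequence of ergodic solutions with oscillation $o(\log N)$ has the mean field limit. No smallness condition is imposed.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, and let $\mathcal P$ be the set of probability measures on $\mathbb T$, with the Wasserstein distance $\mathbf d_1$. For $x\in\mathbb T^N$ put $m_x=\frac1N\sum_j\delta_{x_j}$ and $m^i_x=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}$. Write $D_i=D_{x_i}$, and let $\nabla,\Delta$ act on all variables.

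Euclidean norms are **not** normalized by $N$. We set $\operatorname{Lip}f=\sup|\nabla f|$. For a tuple $w=(w^1,\dots,w^N)$, both $\operatorname{Lip}w$ and $\|w\|_\infty$ denote maxima over $i$. Define

$$\mathcal N^i(v)=-\Delta v^i+H(x_i,D_iv^i)+\sum_{j\ne i}H_p(x_j,D_jv^j)\cdot D_jv^i-F(x_i,m^i_x),$$

$$\mathcal M(U)=-\Delta_xU+H(x,D_xU)-F+\int\big[D_mU\cdot H_p(y,D_xU(y,m))-\operatorname{div}_yD_mU\big]\,m(dy),$$

where $D_mU(x,m,y)=D_y\frac{\delta U}{\delta m}(x,m,y)$. The terminal time is $0$, so $|t|$ is the horizon. The Nash system and the master equation are, for $t\le 0$,

$$\partial_tv^N=\mathcal N(v^N),\quad v^{N,i}(0,x)=G(x_i,m^i_x);\qquad \partial_tU=\mathcal M(U),\quad U(0)=G.$$

The ergodic Nash system is

$$\lambda^i+\mathcal N^i(v)=0,\qquad i=1,\dots,N.\tag{E}$$

We make two assumptions.

**(A)** $H$ is smooth, $0<H_{pp}\le CI$, and one of the following holds:

- **(A1)** $H_{pp}\ge C^{-1}I$, $|H_{xx}|\le C(1+|p|)^{1+\theta}$ and $|H_{xp}|\le C(1+|p|)^\theta$ for some $\theta\in(0,1)$, as in [CP].
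- **(A2)** $H_p$ and $p\cdot H_p-H$ are bounded (bounded controls and costs).

**(B)** $F$ and $G$ have three linear derivatives in $m$. They and these derivatives are smooth in the space variables, with all space derivatives jointly continuous. Both are monotone: $\langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\ge0$, and likewise for $G$.

Let $(\bar\lambda,\bar u,\bar m)$ solve the ergodic mean field game (MFG)

$$\bar\lambda-\Delta\bar u+H(x,D\bar u)=F(x,\bar m),\qquad \Delta\bar m=\operatorname{div}(\bar m\bar\alpha),\qquad \bar\alpha=-H_p(\cdot,D\bar u).$$

The solution is unique up to adding a constant to $\bar u$ [LL].

### Previous results

Cardaliaguet, Delarue, Lasry and Lions [CDLL] proved that $v^N$ converges to $U$ at rate $1/N$ on a fixed horizon. The approaches of Lacker [La] and Cirant–Redaelli [CiR] also concern a fixed horizon. The long-time limit of $U$ is a weak solution of the ergodic master equation [CP, CMY].

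Cardaliaguet and Rainer [CR] showed that ergodic equilibria in strategies with memory need not converge to the MFG. They stated the convergence of (E) as an open problem, noting that the method of [CDLL] does not seem to apply.

To our knowledge, the only uniform-in-time convergence theorem for the Nash system is Redaelli's [R]. It treats linear-quadratic, strongly displacement monotone games on $\mathbb R^d$, where the system reduces to Riccati ODEs. Related work concerns open-loop games [CZi] and approximate equilibria of finite-state games [CZe].

### Results

Put $U^{N,i}(t,x)=U(t,x_i,m^i_x)$. The positive constants $C,c,N_0$ depend only on $d,H,F,G$.

**Theorem 1.** For $N\ge N_0$, the Nash system has a unique classical solution on $(-\infty,0]$. For all $t\le0$, the error $w=v^N-U^N$ satisfies

$$\operatorname{Lip}w(t)\le\frac CN,\qquad \max_i\operatorname{osc}w^i(t)\le\frac{C\log N}N,\qquad \|w(t)\|_\infty\le\frac{C|t|}N.$$

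Moreover, let $X^*$ be the equilibrium state process started at $(t,x)$, and let $m_s$ be the MFG flow started at $(t,m_x)$. Then $\mathbb E\,\mathbf d_1(m_{X^*_s},m_s)\to0$ as $N\to\infty$, uniformly in $x$ and $t\le s\le0$.

**Theorem 2.** As $t\to-\infty$, $U(t)$ converges modulo constants to a classical solution $\chi$ of $\bar\lambda+\mathcal M(\chi)=0$. For $N\ge N_0$, (E) has a classical solution $\bar v^N$, with all $\lambda^i$ equal to one number $\lambda^N$, such that:

1. $\operatorname{Lip}(v^N(t)-\bar v^N)\le Ce^{-c|t|}$.
2. With $\chi^{N,i}(x)=\chi(x_i,m^i_x)$,
$$|\lambda^N-\bar\lambda|+\operatorname{Lip}(\bar v^N-\chi^N)\le \frac CN,\qquad \max_i\operatorname{osc}(\bar v^{N,i}-\chi^{N,i})\le \frac{C\log N}N.$$
3. Every classical solution $v$ of (E) with $\operatorname{Lip}(v-\bar v^N)\le cN^{-1/2}$ equals $\bar v^N$ up to additive constants.

In particular, the long-time and large-population limits commute.

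The rate for $\lambda^N$, and hence the factor $|t|$ in Theorem 1, is sharp. Take $d=1$, $H=p^2/2$, $G=0$ and $F=(\int\cos 2\pi y\,m(dy))^2$. Then $v^{N,i}$ does not depend on $x_i$, all controls vanish, and $\lambda^N-\bar\lambda=1/(2(N-1))$.

**Theorem 3.** For each $N$, let $(\lambda^i,v^i)_{i\le N}$ be any classical solution of (E). Put $\alpha^i=-H_p(x_i,D_iv^i)$, and let $\pi^N$ be the invariant measure of $\Delta+\sum_i\alpha^i\cdot D_i$.

1. If $\max_i\operatorname{osc}v^i=o(\log N)$, then
$$\frac1N\sum_i\Big(|\lambda^i-\bar\lambda|+\int|\alpha^i(x)-\bar\alpha(x_i)|^2d\pi^N\Big)+\int\mathbf d_1(m_x,\bar m)\,d\pi^N\to0.$$
2. Suppose $d=1$, (A2) holds, and the solutions are symmetric, meaning $v^i(x)=V^N(x_i,m^i_x)$. Then $\lambda^i\to\bar\lambda$, with no assumption on the oscillation.

We do not prove global uniqueness for (E). Further solutions on the torus with oscillation at least of order $\log N$ are not excluded. Section 6 shows that on $\mathbb R$, with unbounded costs, a monotone game can have ergodic solutions with the wrong limit.

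### Method

Song and Yang [SY] study the regularity of a scalar discounted MFG. Following Guatteri and Tessitore, they decouple its linearization by a Riccati field $P$. The forward variable $X$ and the remainder $Y-PX$ then solve exponentially stable equations. This controls quadratic sources and closes a contraction in a sup-in-time norm.

We apply this idea with the operator $P=\delta U/\delta m$. The forward equation governs the mixing of the particle system. The remainder equation governs the players' reactions to one another's errors. Our main new step, Lemma 7, transfers the stability of both equations to dimension $Nd$.

## 2. Mean field estimates

For $k\ge1$, let $[\varphi]_k=\sum_{1\le|l|\le k}\|\partial^l\varphi\|_\infty$ and $\|\varphi\|_k=\|\varphi\|_\infty+[\varphi]_k$. For a distribution $\mu$ of zero mass, let $|\mu|_{-k}=\sup\{\langle\varphi,\mu\rangle:[\varphi]_k\le1\}$. A kernel acts by $K\mu(x)=\langle K(x,\cdot),\mu\rangle$, and $K^\top(x,y)=K(y,x)$. We call $K$ monotone if $\langle K\mu,\mu\rangle\ge0$ whenever $\mu$ has zero mass.

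Let $(u_s,m_s)_{t\le s\le0}$ solve the MFG system

$$-\partial_su-\Delta u+H(y,Du)=F(y,m_s),\qquad \partial_sm=\Delta m-\operatorname{div}(mb_s),$$

with $b_s=-H_p(\cdot,Du_s)$, $m_t=m$ and $u_0=G(\cdot,m_0)$. Thus $u_s=U(s,\cdot,m_s)$.

The gradient $Du$ is bounded independently of $t$ and $m$. Under (A1), this is the semiconcavity estimate of [CP, §1.3]. Under (A2), $u$ solves a linear equation with bounded drift and source, so Doeblin's argument bounds its oscillation, and hence its gradient. Parabolic regularity then gives $[u_s]_k\le C_k$ for every $k$.

Let $S_{r,s}$ be the transition operators of $A_s=\Delta+b_s\cdot D$. For some $\omega>0$,

$$[S_{r,s}\varphi]_k\le C_ke^{-\omega(s-r)}[\varphi]_k,\qquad |DS_{r,s}\varphi|\le Ce^{-\omega(s-r)}S_{r,s}|D\varphi|.\tag{1}$$

For $s-r\le1$, both bounds follow by differentiating the stochastic flow. Transition densities over unit time lie between $C^{-1}$ and $C$. Doeblin's argument and parabolic smoothing therefore give the first bound for all times. The second follows from the first, because $[S_{s-1,s}\varphi]_1\le C\|D\varphi\|_{L^1}\le CS_{r,s}|D\varphi|$ when $s-r\ge1$.

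Put $B_sz=\operatorname{div}(m_sH_{pp}(\cdot,Du_s)Dz)$. We consider, in Duhamel form, the system

$$-\partial_sz=Az+K_s\mu+f,\quad \partial_s\mu=A^*\mu+Bz+g,\quad \mu_t=\nu,\quad z_0=J\mu_0+h,\tag{2}$$

where $\nu$ and $g_s$ have zero mass. The *linearized MFG system* is the case $f=g=h=0$, $K_s=\frac{\delta F}{\delta m}(\cdot,m_s,\cdot)$, $J=\frac{\delta G}{\delta m}(\cdot,m_0,\cdot)$. These kernels are monotone by (B).

We use the following fixed-horizon facts from [CDLL, Chapter 3].

- $U$ is a classical solution of the master equation, and all space derivatives of $U$ and $\delta U/\delta m$ are continuous.
- The derivative of $(u_s,m_s)$ with respect to $m$, in a direction $\nu=m'-m$, is the solution of the linearized MFG system.
- For every zero-mass distribution $\nu$, that solution satisfies
$$z_s=P_s\mu_s,\qquad P_s(x,y):=\tfrac{\delta U}{\delta m}(s,x,m_s,y).\tag{3}$$

They are stated there for globally Lipschitz $H$. Since $Du$ is bounded, we can reduce to that case by modifying $H$ for large $|p|$.

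The next lemma is a form of the duality estimates of [CLLP, CP].

**Lemma 4.** Let $K_s,J$ be smooth monotone kernels, continuous in $s$, with derivatives bounded uniformly in $s$. Fix $k\ge1$ and a sufficiently small $\gamma>0$. Suppose

$$|\nu|_{-k}\le M,\qquad \|f_s\|_k+|g_s|_{-k}\le Me^{-2\gamma(s-t)},\qquad \|h\|_k\le Me^{-2\gamma|t|}.$$

Then (2) has a unique bounded solution, and $\|z_s\|_k+|\mu_s|_{-k}\le C_{k,\gamma}Me^{-\gamma(s-t)}$. The constants and the admissible $\gamma$ do not depend on $t$ or $m$.

*Proof.* Set

$$\mathsf D=|\nu|_{-k}+[h]_k+\Big(\int_t^0([f_s]_k^2+|g_s|_{-k}^2)ds\Big)^{1/2},\qquad I^2=\int_t^0\langle H_{pp}Dz\cdot Dz,m_s\rangle ds.$$

Let $\mathsf Y$ be the sum of the $L^\infty$ and $L^2$ norms in time of $[z_s]_k+|\mu_s|_{-k}$. We have $|B_sz|_{-k}^2\le C\langle H_{pp}Dz\cdot Dz,m_s\rangle$. Applying (1) and Young's inequality first to $\mu$ and then to $z$ gives $\mathsf Y\le C(\mathsf D+I)$.

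Differentiating $\langle z_s,\mu_s\rangle$ and using monotonicity gives

$$I^2\le\langle z_t,\nu\rangle-\langle h,\mu_0\rangle+\int_t^0(\langle z,g\rangle-\langle f,\mu\rangle)ds\le C\mathsf D\mathsf Y.$$

Hence $\mathsf Y\le C\mathsf D$. This holds uniformly for the kernels $(\vartheta K,\vartheta J)$, $0\le\vartheta\le1$. At $\vartheta=0$ the system is triangular, so the method of continuity gives existence and uniqueness.

The pair $(\hat z,\hat\mu)=e^{\gamma(s-t)}(z,\mu)$ solves (2) with weighted data and additional sources $-\gamma\hat z$ and $\gamma\hat\mu$. For small $\gamma$, the estimate $\mathsf Y\le C\mathsf D$ absorbs these sources. This proves the decay of $[z_s]_k+|\mu_s|_{-k}$. Finally,

$$\|z_s\|_\infty\le\|J\mu_0+h\|_\infty+\int_s^0\|K_r\mu_r+f_r\|_\infty dr$$

has the same decay. ∎

**Lemma 5.** The functions $D_xU$, $D_mU$ and all their space derivatives are bounded and Lipschitz in $m$, uniformly in $t\le0$. Two MFG flows satisfy

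$$\mathbf d_1(m_s,m'_s)\le Ce^{-\gamma(s-t)}\mathbf d_1(m_t,m'_t).\tag{4}$$

*Proof.* For boundedness, use (3) and Lemma 4 with $\nu=\partial^l\delta_y$, $|l|\ge1$. This also shows that the space derivatives of $U$ are Lipschitz in $m$. For (4), integrate the case $k=1$ of Lemma 4 along the segment from $m_t$ to $m_t'$.

Now let $(z,\mu)$ and $(z',\mu')$ be the linearized solutions along the two flows, with the same $\nu=\partial^l\delta_y$. Their difference solves (2) along the first flow, with zero initial datum and

$$f=(b-b')\cdot Dz'+(K-K')\mu',\quad g=(B-B')z'-\operatorname{div}((b-b')\mu'),\quad h=(J-J')\mu_0'.$$

By (4), the differences of coefficients are $O(\mathbf d_1(m_t,m'_t))$. By Lemma 4, $(z',\mu')$ decays exponentially in every norm of index at least $|l|$. So for each $k\ge|l|+1$, Lemma 4 applies with a smaller $\gamma$ and $M=C_k\mathbf d_1(m_t,m'_t)$. This bounds $\|z_t-z'_t\|_k$, as required. ∎

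For $R=P$ or $R=P^\top$, define the vector-valued kernel

$$\kappa_s(x,y)=-H_{pp}(y,Du_s(y))\,D_yR_s(y,x).$$

From now on $\gamma\in(0,\omega)$ is fixed and small.

**Lemma 6.** For either choice of $R$, and any $\nu$ with $|\nu|_{-1}<\infty$, there are zero-mass distributions $\rho_s$ such that $\beta_s(y):=\langle\kappa_s(\cdot,y),\rho_s\rangle$ satisfies

$$\langle\varphi,\rho_s\rangle=\langle S_{t,s}\varphi,\nu\rangle+\int_t^s\langle\beta_r\cdot DS_{r,s}\varphi,m_r\rangle dr,\qquad \|\beta_s\|_1\le Ce^{-\gamma(s-t)}|\nu|_{-1}.\tag{5}$$

*Proof.* For $R=P$, take $\rho=\mu$ and use (3) and Lemma 4.

For $R=P^\top$, let $(\tilde z,\rho)$ solve the homogeneous system (2) with the monotone kernels $K^\top,J^\top$. It decays by Lemma 4. Let $(z,\mu)$ solve the linearized MFG system on $[s,0]$ from an arbitrary $\mu_s$. Since $B$ is symmetric, $\langle z_r,\rho_r\rangle-\langle\tilde z_r,\mu_r\rangle$ is constant in $r$. It vanishes at $r=0$, so

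$$\langle\tilde z_s,\mu_s\rangle=\langle P_s\mu_s,\rho_s\rangle.$$

Thus $\tilde z_s=P_s^\top\rho_s$ modulo constants, which gives (5). ∎

The case $R=P^\top$ is the adjoint of the equation $-\partial_s\Theta=(A+PB)\Theta$ for the Riccati remainder $\Theta=z-P\mu$.

## 3. Transfer to $N$ players

Define

$$b^i=-H_p(x_i,D_iU^{N,i}),\qquad c^{ij}=-H_{pp}(x_j,D_jU^{N,j})D_jU^{N,i},\qquad \mathcal L=\Delta+\sum_ib^i\cdot D_i.$$

The linearization of $-\mathcal N$ at $U^N$ is

$$(\mathcal Aw)^i=\mathcal Lw^i+\sum_{j\ne i}c^{ij}\cdot D_jw^j.$$

By Lemma 5, $|D_ib^i|\le C$, and $|D_ib^j|+|c^{ij}|+|D_ic^{ij}|\le C/N$ for $j\ne i$. In particular, $\nabla b$ has bounded operator norm.

Let $\Pi_{t,s}$ and $\Sigma_{t,s}$ be the backward propagators of $\mathcal L$ and $\mathcal A$. Fix $\tau>0$. For $s-t\le\tau$,

$$\operatorname{Lip}\Pi_{t,s}f\le C_\tau\min\{\operatorname{Lip}f,\ (s-t)^{-1/2}\|f\|_\infty\}.\tag{6}$$

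This follows from synchronous coupling and the Bismut–Elworthy–Li formula. Their constants depend only on $\tau$ and the operator norm of $\nabla b$. Since $|\sum_{j\neq i}c^{ij}\cdot D_jw^j|\le C\operatorname{Lip}w$, Duhamel's formula and the singular Gronwall lemma give (6) for $\Sigma$ as well.

In this section, $o(1)$ tends to zero as $N\to\infty$ for fixed $\tau$, uniformly in all other parameters. Constants written $C$ do not depend on $\tau$.

Fix $x\in\mathbb T^N$ and $t\le T\le0$ with $T-t\le\tau$. Let $m_s,b_s,\kappa_s$ correspond to the MFG flow from $(t,m_x)$. Starting from $x$, solve

$$dX^i=b^i(s,X)\,ds+\sqrt2\,dW^i,\qquad dY^i=b_s(Y^i)\,ds+\sqrt2\,dW^i.$$

The $Y^i_s$ are independent and their average law is $m_s$. The variance bound and compactness of the normalized 1-Lipschitz functions give $\mathbb E\,\mathbf d_1(m_{Y_s},m_s)=o(1)$. Gronwall's lemma, as in Sznitman's coupling [Sz], then gives

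$$\delta_s:=\frac1N+\mathbf d_1(m_{X_s},m_s)+\max_i\sup_{r\le s}|X^i_r-Y^i_r|\le C_\tau,\qquad \mathbb E\delta_s=o(1).\tag{7}$$

**Lemma 7.** Let $p_i=D_iw^i$ for functions $w^i$ on $[t,T]\times\mathbb T^N$ that are $C^1$ in space, and suppose $p=(p_1,\dots,p_N)$ satisfies $|p|\le M$. Suppose that along $X$, for one of the two kernels $\kappa$,

$$-dp_i=\Big[Db_s(X^i)^\top p_i+\frac1N\sum_jD_x\kappa_s(X^i,X^j)^\top p_j+e_i\Big]ds+d(\text{an }L^2\text{ martingale}).\tag{8}$$

Then

$$|p(t,x)|\le Ce^{-\gamma(T-t)}\sup|p(T,\cdot)|+o(1)M+C_\tau\Big(\mathbb E\int_t^T|e|^2ds\Big)^{1/2}.$$

*Proof.* Fix a unit vector $\xi\in(\mathbb R^d)^N$. Put $a_i=|\xi_i|+N^{-1/2}$, so that $\sum a_i^2\le4$. Apply Lemma 6 to $\langle\varphi,\nu\rangle=\frac1N\sum_i\xi_i\cdot D\varphi(x_i)$. It gives

$$\|\beta_s\|_1\le CN^{-1/2}e^{-\gamma(s-t)}.$$

Define $\eta^i$ by

$$\dot\eta^i=Db_s(X^i)\eta^i+\beta_s(X^i),\qquad\eta^i_t=\xi_i,$$

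and define $\bar\eta^i$ in the same way with $Y^i$. Then $|\eta^i|+|\bar\eta^i|\le C_\tau a_i$ and $|\eta^i_s-\bar\eta^i_s|\le C_\tau a_i\delta_s$. Variation of constants and the Markov property give

$$\mathbb E[D\varphi(Y^i_s)\cdot\bar\eta^i_s]=\xi_i\cdot DS_{t,s}\varphi(x_i)+\int_t^s\mathbb E[(\beta_r\cdot DS_{r,s}\varphi)(Y^i_r)]\,dr.\tag{9}$$

By (5), the average of (9) over $i$ equals $\langle\varphi,\rho_s\rangle$.

The product rule and (8) yield

$$p(t,x)\cdot\xi=\mathbb E[p(T,X_T)\cdot\eta_T]+\mathbb E\int_t^T(p\cdot\zeta+e\cdot\eta)\,ds,\tag{10}$$

where

$$\zeta_j=\frac1N\sum_iD_x\kappa_s(X^i,X^j)\eta^i-\beta_s(X^j).$$

Since $|\eta|\le C_\tau$, the term $e\cdot\eta$ has the required bound. Two terms remain.

*The term $p\cdot\zeta$.* Define $\bar\zeta_j$ with $(Y,\bar\eta)$ in place of $(X,\eta)$. Then $|\zeta_j-\bar\zeta_j|\le C_\tau N^{-1/2}\delta_s$.

For fixed $y$, the variables $D_x\kappa_s(Y^i,y)\bar\eta^i$ are independent and bounded by $C_\tau a_i$. By (9), the average of their means is $\beta_s(y)$. Separating the term $i=j$ and conditioning on $Y^j$ gives $\mathbb E|\bar\zeta_j|^2\le C_\tau N^{-2}$. Hence $\mathbb E|\zeta|^2=o(1)$, and this term contributes $o(1)M$.

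*The terminal term.* Fix $j$. By Girsanov's theorem, define a measure $\mathbb Q_j$, with density process $Z$, under which two changes are made:

- the drift of $X^j$ becomes $b_s(X^j)$;
- in every other drift, $X^j$ is replaced by its initial value $x_j$.

The total change of drift $\theta_s$ is bounded and satisfies $|\theta_s|^2\le C(\delta_s^2+N^{-1})$. Thus $\mathbb EZ_s^4\le C_\tau$, and by (7),

$$\mathbb E(Z_T-1)^2=\tfrac12\mathbb E\int_t^TZ_s^2|\theta_s|^2ds=o(1).$$

Under $\mathbb Q_j$, the path $X^j$ has the law of $Y^j$ and is independent of the other paths. Also, $\eta^j$ is a functional of $X^j$ alone. Condition on the other paths and apply (9) to $\varphi=w^j(T,\cdot)$, viewed as a function of its $j$-th variable. The second bound in (1) gives

$$|\mathbb E^{\mathbb Q_j}[p_j(T,X_T)\cdot\eta^j_T]|\le Ce^{-\gamma(T-t)}a_j\,\mathbb E^{\mathbb Q_j}|p_j(T,X_T)|.$$

Returning to the original measure by Cauchy–Schwarz,

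$$|\mathbb E[p_j(T,X_T)\cdot\eta^j_T]|\le(Ce^{-\gamma(T-t)}+o(1))\,a_j\|p_j(T,X_T)\|_{L^2}.$$

Finally, $\sum_ja_j\|p_j(T,X_T)\|_{L^2}\le2\sup|p(T,\cdot)|$. Insert these bounds in (10) and take the supremum over $\xi$. ∎

**Proposition 8.** For $N\ge N_0$ and all $t<T\le0$,

$$\operatorname{Lip}\Sigma_{t,T}f\le Ce^{-2c(T-t)}\min\{\operatorname{Lip}f,\ (T-t)^{-1/2}\|f\|_\infty\}.$$

The same bound holds for $\Pi$.

*Proof.* By (6) and the propagator property, it suffices to find $\tau$ such that, for large $N$, each interval of length $\tau$ contracts $\operatorname{Lip}$ by a factor $1/2$. By approximation, take $f$ smooth with $\operatorname{Lip}f=1$. The coefficients are Lipschitz in space. Hence the first space derivatives of the solutions belong to $W^{1,2}_q$ for all $q<\infty$, and the Itô–Krylov formula applies to them.

*Step 1: the propagator $\Pi$.* The field $p=\nabla\Pi_{s,T}f$ satisfies $|p|\le C_\tau$ and

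$$(-\partial_s-\mathcal L)p_i=\sum_j(D_ib^j)^\top p_j.$$

Take $R=P$. By Lemma 5, along $X$,

$$D_ib^i=Db_s(X^i)+O(\delta_s),\qquad D_ib^j=\tfrac1ND_x\kappa_s(X^i,X^j)+O(\delta_s/N)\quad(j\ne i).$$

Thus (8) holds with $|e|\le C_\tau\delta_s$. For $T-t=\tau$, Lemma 7 gives $\operatorname{Lip}\Pi_{t,T}f\le Ce^{-\gamma\tau}+o(1)$. Choose $\tau$ large and then $N$ large. This proves the proposition for $\Pi$.

*Step 2: the diagonal derivatives for $\Sigma$.* Let $\tau$ be arbitrary again. Put $w(s)=\Sigma_{s,T}f$ and $p_i=D_iw^i$. Then $\operatorname{Lip}w(s)\le C_\tau$ and $|p|\le C_\tau\sqrt N$. Differentiating the system gives

$$(-\partial_s-\mathcal L)p_i=(D_ib^i)^\top p_i+\sum_{j\ne i}\Big[(D_ic^{ij})^\top p_j+(D_ib^j)^\top D_jw^i+(D_ip_j)^\top c^{ij}\Big].\tag{11}$$

Take $R=P^\top$. By Lemma 5,

$$D_ic^{ij}=\tfrac1ND_x\kappa_s(X^i,X^j)+O(\delta_s/N).$$

The last two sums in (11) are bounded by $C_\tau N^{-1/2}$ and $CN^{-1/2}(\sum_j|D_ip_j|^2)^{1/2}$, respectively. So (8) holds with

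$$|e|^2\le C_\tau(N\delta_s^2+1)+CN^{-1}|\nabla p|^2,\qquad|\nabla p|^2:=\sum_{i,j}|D_ip_j|^2.$$

Itô's formula for $|p|^2$, together with (11), gives

$$2\,\mathbb E\int_t^T|\nabla p|^2ds\le C_\tau N+C_\tau\mathbb E\int_t^T|\nabla p|\,ds.$$

Hence $\mathbb E\int|\nabla p|^2\le C_\tau N$, and $\mathbb E\int|e|^2=o(1)N$. Lemma 7 applies from every starting point in $[T-\tau,T]\times\mathbb T^N$, and yields

$$\Big|\sum_{j\ne i}c^{ij}\cdot p_j(s,\cdot)\Big|\le CN^{-1/2}|p(s,\cdot)|\le Ce^{-\gamma(T-s)}+o(1).$$

*Step 3: the full gradient.* The sum just estimated equals $(-\partial_s-\mathcal L)w^i$. For $T-t=\tau$, Step 1 and Duhamel's formula give

$$\operatorname{Lip}w(t)\le Ce^{-2c\tau}+C\int_0^\tau r^{-1/2}e^{-2cr}\big(e^{-\gamma(\tau-r)}+o(1)\big)dr.$$

This is at most $1/2$ if we choose $\tau$ large and then $N$ large. Decreasing $c$ finishes the proof. ∎

Put $\psi(r)=r^{-1/2}e^{-cr}$.

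**Corollary 9.** There is $\varepsilon_0>0$ with the following property for $N\ge N_0$. Suppose $w\in W^{1,2}_\infty$ solves $-\partial_sw-\mathcal Aw=h$ on $[t,T]$, and $\|h(s)\|_\infty\le\varepsilon_0\operatorname{Lip}w(s)+\varepsilon$. Then

$$\operatorname{Lip}w(t)\le C\psi(T-t)\|w(T)\|_\infty+C\varepsilon.$$

*Proof.* Let $y(r)=\operatorname{Lip}w(T-r)$ and $\psi_2(r)=r^{-1/2}e^{-2cr}$. Proposition 8 and Duhamel's formula give

$$y\le C\|w(T)\|_\infty\psi_2+C\psi_2*(\varepsilon_0y+\varepsilon).$$

We have $\psi_2*1\le C$ and $\psi_2*\psi\le C\psi$. Since $y$ is bounded, iteration proves the claim for small $\varepsilon_0$. ∎

## 4. Proofs of Theorems 1 and 2

As in [CDLL], $U^N$ is an approximate solution of the Nash system. For $j\ne i$, we have $D_jU^{N,i}=\frac1{N-1}D_mU(t,x_i,m^i_x,x_j)$. By Lemma 5, almost everywhere,

$$\Delta_jU^{N,i}=\tfrac1{N-1}\operatorname{div}_yD_mU(t,x_i,m^i_x,x_j)+O(N^{-2}),$$

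$$D_jU^{N,j}=D_xU(t,x_j,m^i_x)+O(N^{-1}).$$

Therefore, uniformly in $t$,

$$\partial_tU^N=\mathcal N(U^N)+r^N,\qquad\|r^N\|_\infty\le C/N.\tag{12}$$

Write $\mathcal N(U^N+w)-\mathcal N(U^N)=-\mathcal Aw+\mathcal R(w)$. The remainder $\mathcal R^i$ consists of:

- a second-order Taylor remainder of $H$ in $D_iw^i$;
- second-order Taylor remainders of $H_p$ in $D_jw^j$, multiplied by $D_jU^{N,i}=O(1/N)$;
- the sum $\sum_{j\ne i}[H_p(x_j,D_jU^{N,j}+D_jw^j)-H_p(x_j,D_jU^{N,j})]\cdot D_jw^i$.

Since $\sum_j|D_jw^i|\le\sqrt N\operatorname{Lip}w$, for $\operatorname{Lip}w,\operatorname{Lip}w'\le1$ we get

$$\|\mathcal R(w)-\mathcal R(w')\|_\infty\le C\sqrt N(\operatorname{Lip}w+\operatorname{Lip}w')\operatorname{Lip}(w-w').$$

So there is $\varepsilon_1>0$ such that on the set $\mathcal B=\{\operatorname{Lip}w\le\varepsilon_1N^{-1/2}\}$,

$$\|\mathcal R(w)-\mathcal R(w')\|_\infty\le\varepsilon_0\operatorname{Lip}(w-w').\tag{13}$$

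**Proof of Theorem 1.** The Nash system is semilinear parabolic. It has a unique maximal classical solution, which continues as long as its gradient stays bounded. The error solves

$$-\partial_tw-\mathcal Aw=r^N-\mathcal R(w),\qquad w(0)=0.$$

As long as $w$ stays in $\mathcal B$, (12), (13) and Corollary 9 give $\operatorname{Lip}w(t)\le C/N$. For large $N$, this is less than $\frac12\varepsilon_1N^{-1/2}$. By continuity, $w$ never leaves $\mathcal B$. This proves global existence and the first estimate.

It follows that $|(-\partial_t-\mathcal L)w^i|\le C/N$, which gives the third estimate. Since $\mathbb T^N$ has diameter at most $C\sqrt N$, Proposition 8 gives

$$\operatorname{osc}w^i(t)\le\frac CN\int_0^\infty\min\{1,\sqrt N\psi(r)\}\,dr\le\frac{C\log N}N.$$

Each equilibrium drift is within $C/N$ of $b^i$, so (7) also holds for $X^*$. Choose $\tau$ so that the factor in (4) over time $\tau$ is at most $1/2$. Restart the MFG flow from $m_{X^*}$ at each time $t+n\tau$. The expected errors at these times satisfy $E_{n+1}\le E_n/2+o(1)$, with $E_0=0$. Intermediate times are covered by (4) and (7). ∎

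**Proof of Theorem 2.** *Part 1.* Fix $N\ge N_0$ and $t<0$. For small $h>0$, both $v^N(\cdot-h)-U^N$ and $v^N-U^N$ lie in $\mathcal B$ on $[t,0]$. Apply (13) and Corollary 9 to their difference, divide by $h$, and let $h\to0$. We obtain

$$\operatorname{Lip}\partial_tv^N(t)\le C\psi(|t|)\,\|\mathcal N(v^N(0))\|_\infty\le C\psi(|t|).$$

The last inequality uses (12) at time $0$. Hence $v^N(t)$ converges in $C^1$, modulo constants, to some $\bar v^N$ at the stated rate.

The oscillation of $\partial_tv^{N,i}$ tends to zero. Its spatial mean $\int\mathcal N^i(v^N)dx$ converges, because it involves only first derivatives. So $\partial_tv^{N,i}$ converges uniformly to a constant $-\lambda^N$, which is independent of $i$ by symmetry. Thus $\bar v^N$ solves (E) weakly, and classically by elliptic regularity.

*The function $\chi$ and Part 2.* By Theorem 1 and Part 1,

$$\limsup_{t,t'\to-\infty}\operatorname{osc}\big(U^{N,i}(t)-U^{N,i}(t')\big)\le \frac{C\log N}N.$$

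The functions $U(t)$ are uniformly Lipschitz, and empirical measures become dense in $\mathcal P$. Hence $U(t)$ converges uniformly, modulo constants, to some $\chi$.

By Lemma 5 and Arzelà–Ascoli, $D_xU$, $D_mU$ and their space derivatives converge uniformly too. So $\partial_tU\to\mathcal M(\chi)$ uniformly. This limit is a constant $-\lambda'$, because $\operatorname{osc}(U(t)-U(t-1))\to0$.

By Schauder's theorem, some $m\in\mathcal P$ is invariant for the drift $-H_p(\cdot,D_x\chi(\cdot,m))$. At this $m$, the integral term in $\mathcal M(\chi)$ vanishes. Therefore $(\lambda',\chi(\cdot,m),m)$ solves the ergodic MFG, and $\lambda'=\bar\lambda$.

Part 2 follows by letting $t\to-\infty$ in Theorem 1, after dividing the third estimate by $|t|$.

*Part 3.* Let $(\lambda^i,v^i)$ solve (E), with $\operatorname{Lip}(v-\bar v^N)\le\frac12\varepsilon_1N^{-1/2}$. The tuples $(v^i-\lambda^it)_i$ and $(\bar v^{N,i}-\lambda^Nt)_i$ both solve $\partial_tv=\mathcal N(v)$. For sufficiently negative $T$, their differences from $U^N(t)$ lie in $\mathcal B$ for all $t\le T$.

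By (13) and Corollary 9, $\operatorname{Lip}(v-\bar v^N)$ is bounded by a fixed multiple of $\psi(T-t)$. Let $t\to-\infty$. ∎

## 5. Proof of Theorem 3

Let $L(x,a)=\sup_p(-a\cdot p-H(x,p))$. Since $H_{pp}\le CI$,

$$\Gamma(x,a,p):=L(x,a)+a\cdot p+H(x,p)\ge c|a+H_p(x,p)|^2.$$

Put $\Gamma^i=\Gamma(x_i,\alpha^i,D\bar u(x_i))$ and $\hat\Gamma^i=\Gamma(x_i,\bar\alpha(x_i),D_iv^i)$. Both are at least $c|\alpha^i-\bar\alpha(x_i)|^2$. Also put

$$w^i=v^i-\bar u(x_i),\quad\Lambda^i=\lambda^i-\bar\lambda,\quad\Phi(y,m)=F(y,m)-F(y,\bar m),\quad\Phi^i=\Phi(x_i,m^i_x).$$

Let $\mathbb P$ be the law of the diffusion $X$ with generator $\mathcal G=\Delta+\sum_j\alpha^j\cdot D_j$, started from $x$ at time $0$. Define $\mathbb P^i$ and $\mathcal G^i$ by replacing $\alpha^i$ with $\bar\alpha(x_i)$. The equations for $v^i$ and $\bar u$ give

$$\mathcal Gw^i=\Lambda^i-\Phi^i-\Gamma^i,\qquad\mathcal G^iw^i=\Lambda^i-\Phi^i+\hat\Gamma^i.\tag{14}$$

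Hence, for every bounded stopping time $\sigma$,

$$\mathbb E\int_0^\sigma\Gamma^i\,dt+\mathbb E^i\int_0^\sigma\hat\Gamma^i\,dt=(\mathbb E^i-\mathbb E)\Big[w^i(X_\sigma)-\Lambda^i\sigma+\int_0^\sigma\Phi^i\,dt\Big].\tag{15}$$

**Step 1: a typical deviation is not noticed.** We quantify Lacker's orthogonality argument [La]. Let $\tau\ge1$, and suppose that the relative entropy of each $\mathbb P^i$ with respect to $\mathbb P$ on $\mathcal F_\tau$ is at most $C\tau$. Put $\varepsilon=N^{-1/4}+\tau/\log N$.

Let $Z^i$ be the density process, and let $\theta_i$ be the first time it reaches $N^{1/4}$. Then $\mathbb P(\theta_i\le\tau)\le N^{-1/4}$. The entropy inequality gives $\mathbb P^i(\theta_i\le\tau)\le C\tau/\log N$.

Let $\bar S$ be the semigroup of $\Delta+\bar\alpha\cdot D$. Fix $t\le\tau$ and a smooth $\varphi$ with $|\varphi|\le1$. The $\mathbb P$-martingale $Z^i_s\,\bar S_{t-s}\varphi(X^i_s)$ is a stochastic integral against the $i$-th Brownian motion only. These martingales are therefore orthogonal.

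If each is stopped at $\theta_i$, their average has standard deviation at most $N^{-1/4}$. Removing the stopping costs at most $2\mathbb P^i(\theta_i\le\tau)$ in $L^1$ for each $i$. Hence

$$\mathbb E\Big|\frac1N\sum_i\big(Z^i_t\varphi(X^i_t)-\bar S_t\varphi(x_i)\big)\Big|\le C\varepsilon.\tag{16}$$

Taking $\varphi=1$ gives, for bounded $\mathcal F_\tau$-measurable $\Xi$,

$$\Big|\frac1N\sum_i(\mathbb E^i-\mathbb E)\Xi\Big|\le C\varepsilon\|\Xi\|_\infty.\tag{17}$$

The Fourier coefficients of $\Phi(\cdot,m)$ satisfy $\sum_k\sup_m|\hat\Phi_k(m)|<\infty$. Apply (16) to each mode, and use $|\bar S_t\varphi-\langle\varphi,\bar m\rangle|\le Ce^{-ct}$. This gives

$$\frac1N\sum_i(\mathbb E^i-\mathbb E)\Phi^i(X_t)\le\mathbb E\langle\Phi(\cdot,m_{X_t}),\bar m-m_{X_t}\rangle+C(\varepsilon+e^{-ct}).$$

The first term on the right is nonpositive by monotonicity. Therefore

$$\frac1N\sum_i(\mathbb E^i-\mathbb E)\int_0^\tau\Phi^i\,dt\le C(1+\varepsilon\tau).\tag{18}$$

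**Step 2: the controls determine the distribution.** Set

$$\mathcal E=\frac1{N\tau}\sum_i\mathbb E\int_0^\tau\Gamma^i\,dt,\qquad\mathcal D=\frac1N+\frac1\tau\int_0^\tau\mathbb E\,\mathbf d_1(m_{X_t},\bar m)\,dt.$$

For smooth $\varphi$, apply Itô's formula to $\bar S_{t-s}\varphi(X^i_s)$ and average over $i$. The exponential decay of $D\bar S_r\varphi$ gives

$$\frac1\tau\int_0^\tau\mathbb E|\langle\varphi,m_{X_t}-\bar m\rangle|\,dt\le C_\varphi(\tau^{-1}+N^{-1/2}+\mathcal E^{1/2}).$$

Using a finite net of test functions, we conclude that $\mathcal D\to0$ whenever $\tau^{-1}+N^{-1}+\mathcal E\to0$, uniformly in $x$. Note also that $\mathbb E\int_0^\tau|\Phi^i|\,dt\le C\tau\mathcal D$.

**Step 3: proof of Part 1.** Put $M=1+\max_i\operatorname{osc}v^i$ and $\tau=\sqrt{M\log N}$. For large $N$, we have $\tau\ge M$.

By (15) with $\sigma=\tau$, the relative entropy $\frac14\mathbb E^i\int_0^\tau|\alpha^i-\bar\alpha|^2dt$ is at most $C(M+\tau)\le C\tau$. So Step 1 applies. Equations (15) and (18) give

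$$\mathcal E\le C(M/\tau+\varepsilon)\le C\sqrt{M/\log N}\to0,$$

uniformly in $x$. By Step 2, $\mathcal D\to0$. The first identity in (14) gives

$$\frac1N\sum_i|\Lambda^i|\le C(M/\tau+\mathcal D+\mathcal E)\to0.$$

Integrating $\mathcal E$ and $\mathcal D$ against $\pi^N(dx)$ proves the other two limits.

**Step 4: proof of Part 2.** By symmetry, $\lambda^i=\lambda$ and $\Lambda^i=\Lambda$ for all $i$. By (A2), the controls, the $\Gamma^i$ and the costs $\ell^i=L(x_i,\alpha^i)+F(x_i,m^i_x)$ are bounded. Since $\mathcal Gv^i=\lambda-\ell^i$, integration against $\pi^N$ shows that $\lambda$ is bounded. Hence $|\mathcal Gv^i|\le C$.

The difference $v^i-v^1$ vanishes on $\{x_i=x_1\}$. Since $d=1$ and the drifts are bounded, $X^i$ and $X^1$ meet in bounded expected time. Dynkin's formula gives $|v^i-v^1|\le C$, and so $w^i=v^1+O(1)$.

We now use an extremal argument in the spirit of Sannikov and Skrzypacz [SS]. Fix $\tau\ge1$, and let $x$ be a maximum or a minimum point of $v^1$. Put

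$$\sigma=\tau\wedge\inf\{t:|v^1(X_t)-v^1(x)|\ge\tau^2\}.$$

The increment $v^1(X_\sigma)-v^1(x)$ has a fixed sign, and its expectation is $O(\tau)$. Thus $\mathbb P(\sigma<\tau)\le C/\tau$. Step 1 applies because the controls are bounded, so (17) gives $\frac1N\sum_i\mathbb P^i(\sigma<\tau)\le C/\tau+C\varepsilon$.

Average (15) over $i$, and apply (17) to $\Xi=v^1(X_\sigma)-v^1(x)-\Lambda\sigma=O(\tau^2)$. Replacing $\sigma$ by $\tau$ in the integrals of $\Gamma^i$ and $\Phi^i$ costs $C(1+\varepsilon\tau)$. With (18), we obtain

$$\mathcal E\le C/\tau+C\varepsilon\tau.$$

Finally, averaging the first identity in (14) gives

$$\Big|\Lambda-\frac{\mathbb Ev^1(X_\tau)-v^1(x)}\tau\Big|\le C(\tau^{-1}+\mathcal E+\mathcal D).$$

The fraction is nonpositive at a maximum point and nonnegative at a minimum point. Let $N\to\infty$ and then $\tau\to\infty$, using Step 2. This proves $\Lambda\to0$. ∎

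## 6. Ergodic solutions with the wrong limit on the line

On $\mathbb R$, take $H=(p^2-x^2)/2$ and $F(x,m)=-(\int y\,m(dy))^2$. This $F$ is monotone because it does not depend on $x$. The ergodic MFG has $\bar u=x^2/2$, standard Gaussian $\bar m$, and $\bar\lambda=1$.

Put $n=N-1$ and $y_i=\frac1n\sum_{j\ne i}x_j$. Try

$$v^i=\tfrac12ax_i^2+bx_iy_i-\tfrac12(na+k)y_i^2.$$

Substitution shows that (E) holds with $\lambda^i=-k/n$, provided

$$a^2+\frac{2b^2}n=1,\qquad a+\Big(1-\frac1n\Big)b=\frac kn,\qquad k\Big(a+\frac kn\Big)=1+\frac{b^2}2.$$

At $1/n=0$, these equations have the nondegenerate solution $(a,b,k)=(1,-1,3/2)$. By the implicit function theorem, it persists for large $n$.

The equilibrium drift matrix has eigenvalues $-(a-b/n)$ and $-(k+b)/n$. Both are negative for large $n$, so the equilibrium process is ergodic. Yet $\lambda^i\to0\ne\bar\lambda$. Thus monotonicity, symmetry and ergodicity alone do not force every solution of (E) to have the mean field limit.
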